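\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\ZZ{{\mathbb Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\QF}{QF}
\DeclareMathOperator{\Gal}{Gal}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\let\epsilon\varepsilon
\let\phi\varphi

\begin{document}

\title[Shortest towers without local monomialization]{The shortest towers of independent defect Artin-Schreier extensions in which local monomialization fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that local monomialization, and not only its strong form, fails in towers of independent defect Artin-Schreier extensions of two dimensional function fields. The least length of such a tower is two in odd characteristic and three in characteristic two. For strong local monomialization the least lengths are one and two. We also prove local monomialization for every finite separable extension of such fields whose defect is at most $p$ or whose value group is not $p$-divisible.
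\end{abstract}

\maketitle

\section{Introduction}

Let $K\to L$ be a finite separable extension of two dimensional algebraic function fields over an algebraically closed field $k$. Let $\omega$ be a $k$-valuation of $L$, with restriction $\nu$ to $K$. An extension $R\to S$ of two dimensional regular algebraic local rings of $K$ and $L$ is \emph{monomial} if there are regular parameters $u,v$ in $R$ and $x,y$ in $S$ and units $\gamma_1,\gamma_2\in S$ with
$$
u=\gamma_1x^ay^b,\qquad v=\gamma_2x^cy^d,\qquad ad-bc\ne0.
$$
It is \emph{strongly monomial} if we can take $u=\gamma_1x^a$ and $v=y$. Suppose that $A\to B$ is an extension of regular algebraic local rings of $K$ and $L$, both dominated by $\omega$. A (strong) \emph{local monomialization} of $A\to B$ is a (strongly) monomial extension $R\to S$ where $R$ dominates $A$, $S$ dominates $B$ and $\omega$ dominates $S$. We say that (strong) local monomialization holds along $\omega$ if one exists for every $A\to B$.

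In characteristic zero both properties hold, and do so in every dimension (\cite{C}, \cite{CP}). From now on $k$ has characteristic $p>0$. The known positive result is the following.

\begin{Theorem}\label{nondef}(Cutkosky and Piltant, \cite[Theorem 7.35]{CP})
If the defect $\delta(\omega/\nu)$ is $1$, then strong local monomialization holds along $\omega$.
\end{Theorem}

Defect can occur only when $\omega$ is nondiscrete of rational rank 1, and we assume throughout that $\omega$ is of this kind.

Cutkosky and Piltant \cite[Theorem 7.38]{CP} found a tower of two defect Artin-Schreier extensions in which strong local monomialization fails, although local monomialization holds. Both steps are dependent in the sense of Kuhlmann \cite{Ku}, by \cite{EG} and \cite{C3}. Cutkosky \cite{C2} then disproved local monomialization, using the map $u=x^p(1+y)$, $v=y^p+x$. That extension has degree $p^2+1$, so it is not a tower of Artin-Schreier extensions. Later he showed in \cite{C4} that strong local monomialization can fail in a tower of two \emph{independent} defect Artin-Schreier extensions. This leaves open whether independence is enough for local monomialization itself, and whether two steps are needed. We settle both questions in every characteristic.

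\begin{Theorem}\label{Main}
Let $(n_0,n_1)=(1,2)$ if $p$ is odd and $(n_0,n_1)=(2,3)$ if $p=2$. For every $n\ge n_0$ there are a Galois extension $K\to L$ of two dimensional rational function fields over $k$ with group $(\ZZ/p\ZZ)^n$, a valuation $\omega$ of $L$ and an extension $A\to B$ as above with the following properties.
\begin{enumerate}
\item[1)] Every extension of degree $p$ between intermediate fields of $K\to L$ is an independent defect Artin-Schreier extension.
\item[2)] $A\to B$ has no strong local monomialization.
\item[3)] If $n\ge n_1$, then $A\to B$ has no local monomialization.
\end{enumerate}
Both bounds are optimal. Strong local monomialization holds in every tower of fewer than $n_0$ Artin-Schreier extensions, and local monomialization holds in every tower of fewer than $n_1$ Artin-Schreier extensions.
\end{Theorem}

Part of the optimality comes from a theorem about arbitrary extensions.

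\begin{Theorem}\label{Pos}
Suppose that local monomialization fails along $\omega$ in a finite separable extension $K\to L$. Then $\delta(\omega/\nu)\ge p^2$, and $\omega L\cong\ZZ[1/N]$ for a multiple $N$ of $p$ whose prime factors are at most $\delta(\omega/\nu)$.
\end{Theorem}

Thus local monomialization holds when the defect is $p$, when the value group is not $p$-divisible, and when the value group is $\mathbb Q$. The bound $p^2$ is attained for every $p$ by the example of \cite{C2}. In that example, and in ours for 3), the value group is $\ZZ[1/p]$. We do not determine which other groups $\ZZ[1/N]$ occur.

The closest earlier positive results are Piltant's theorem that extensions of degree $p$ can be given toric singularities \cite{Pi}, and the description of stable forms in \cite[Theorem 7.33]{CP}. Our Lemma \ref{degree} is a variant of the degree formulas of \cite[Proposition 7.2]{CP}, and the additivity argument in Proposition \ref{tame} is Kaplansky's \cite{Ka}. The idea of using a local form which reproduces itself under blowing up is from \cite{C2}. We realize such forms as quotients of the affine plane by groups of translations, where independence is easy to see. The example of Subsection \ref{single} is of the kind constructed in \cite[Theorem 5.4]{C3}.

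\section{Preliminaries}

\subsection{Notation}
The maximal ideal, completion and henselization of a local ring $S$ are $m_S$, $\hat S$ and $S^h$. We write $f\sim g$ in $S$ if $f$ is a unit of $S$ times $g$. The residue field of $\omega$ is $k$. With $e=[\omega L:\nu K]$, the defect $\delta=\delta(\omega/\nu)$ is the power of $p$ defined by $[L^h:K^h]=e\delta$. It is multiplicative in towers. As $L/K$ is separable, $e\delta$ is also the degree of the extension of completions.

\subsection{Artin-Schreier extensions}\label{AS}
Let $L=K(\Theta)$, with $\Theta^p-\Theta\in K$. This is a defect extension exactly when $\omega$ is the only extension of $\nu$ and $e=1$. In that case the number $\sup\{\omega(\Theta-c)\mid c\in K\}$ is $\le0$ and does not depend on $\Theta$, and the extension is independent if and only if this number is $0$ (\cite[Corollary 2.30, Lemma 4.1, Proposition 4.2]{Ku}).

\subsection{Quadratic transforms}\label{QT}
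The regular algebraic local rings of $L$ which dominate $B$ and are dominated by $\omega$ are the successive quadratic transforms of $B$ along $\omega$, and their union is $\mathcal O_\omega$ (\cite[Theorem 3, Lemma 12]{Ab}). We call them the \emph{sequence} of $B$. A statement holds for \emph{far} rings if it holds for all but finitely many rings of the sequence.

Fix a regular parameter $x_0$ of $B$. The prime factors of $x_0$ in a ring $S$ of the sequence are called \emph{exceptional}. They are part of a regular system of parameters. The ring $S$ is \emph{free} if it has one exceptional prime, and is a \emph{satellite} if it has two. We use the same terms for $A$, with a fixed parameter $u_0$.

Let $S$ be free with regular parameters $x,y$, where $x$ is exceptional, and let $\omega(y)/\omega(x)=q/m$ in lowest terms. Starting at $S=S[0,\infty]$, the sequence runs through rings $S[l,r]$, where $l=q_1/m_1<q/m<r=q_2/m_2$ and $q_2m_1-q_1m_2=1$. The ring $S[l,r]$ has regular parameters $z,w$ with
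\begin{equation}\label{zw}
x=z^{m_1}w^{m_2},\qquad y=z^{q_1}w^{q_2},
\end{equation}
and it is free exactly when $r=\infty=1/0$. Each step replaces an endpoint with $(q_1+q_2)/(m_1+m_2)$, until this fraction is $q/m$. The next ring $S_+$ is then free, with parameters given by
\begin{equation}\label{std}
x=x_+^m(y_++\alpha)^{a'},\qquad y=x_+^q(y_++\alpha)^{b'},\qquad mb'-qa'=1,\quad 0\ne\alpha\in k.
\end{equation}
If $m>1$, we call the ring just before $S_+$ a \emph{terminal satellite} of \emph{multiplicity} $m=m_1+m_2$.

There are infinitely many terminal satellites, while a formal branch passes through only finitely many satellites. Hence a nonzero element of $\hat S$ is a unit times a power of the exceptional parameter in the completion of every far free ring. So $\omega$ extends to these completions, and if $m^{(1)},m^{(2)},\ldots$ are the successive multiplicities, then
\begin{equation}\label{group}
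\omega L\cong\bigcup_i\frac1{m^{(1)}\cdots m^{(i)}}\ZZ.
\end{equation}
Conversely, any infinite chain of transforms (\ref{std}) with $m>1$ defines a nondiscrete valuation of rational rank 1.

Let $R(S)$ be the last ring of the sequence of $A$ which is dominated by $S$. Among the rings of this sequence dominated by $S$, it is the only one whose maximal ideal does not become principal in $S$. It is far when $S$ is.

\begin{Lemma}\label{max}
1) If $R'\to S$ is monomial for some $R'$ in the sequence of $A$, then $R(S)\to S$ is monomial.

2) Let $S$ be far, and let $x$ be the exceptional parameter of the last free ring contained in $S$. If $R(S)$ is a satellite, then so is $S$, and $R(S)\to S$ is monomial. If $R(S)$ is free with exceptional parameter $u$, then $u\sim x^a$ in $S$, where $e$ divides $a$.
\end{Lemma}

\begin{proof}
1) Let $u,v$ be parameters giving the monomial form. If $m_{R'}S$ is principal then, say, $v/u\in m_S$, and $u,v/u$ give a monomial form for the next quadratic transform of $R'$.

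2) Some quotient $u_0^i/x_0^j$ with $i,j>0$ has value zero, so it is a unit in $S$. Hence the exceptional parameters of $R(S)$ are units times monomials in those of $S$. If there are two, neither divides the other, which gives the first assertion. If there is one, a power of it is a unit times a power of $x$. Since $\gcd(m_1,m_2)=1$ in (\ref{zw}), we get $u\sim x^a$. Finally, $\omega(x)$ generates $\omega L/\nu K$ when $S$ is far.
\end{proof}

\section{Calculations in two dimensional extensions}

\subsection{A bound on degrees}
Let $z,w$ be regular parameters in $S$ and $u,v$ regular parameters in $R=R(S)$. Let $E$ be the monomial valuation of $\hat S$ with coprime positive integer weights $E(z)=k_1$, $E(w)=k_2$. Its residue field is $k(T)$, where $T=z^{k_2}/w^{k_1}$. Put $g=\gcd(E(u),E(v))$, and let $\phi\in k(T)$ be the residue of $v^{E(u)/g}/u^{E(v)/g}$.

\begin{Lemma}\label{degree}
If $S$ is far and $\phi$ is not constant, then $g\deg\phi\le e\delta$.
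\end{Lemma}

\begin{proof}
The minimal polynomial over $K^h$ of a primitive element of $L/K$ has degree $e\delta$. The ring $\mathcal O_\nu^h$ is the union of the henselizations of the rings in the sequence of $A$. So for far $S$ the coefficients of this polynomial lie in $F=\QF(R^h)$, and the subfield $FL$ of $\QF(S^h)$ has degree at most $e\delta$ over $F$.

Since $\phi$ is not constant, the initial forms of $u$ and $v$ are algebraically independent, so $E$ restricts to a monomial valuation on $\hat R$. Thus $E$ has value group $g\ZZ$ and residue field $k(\phi)$ on $F$, and value group $\ZZ$ and residue field $k(T)$ on $FL$. The fundamental inequality gives the result.
\end{proof}

\begin{Proposition}\label{large}
Let $S$ be a far terminal satellite of multiplicity $m$, and let $S_+$ be the next ring.
\begin{enumerate}
\item[1)] If $m>\delta$, then $R(S)\to S$ is monomial.
\item[2)] If $m=\delta=p$ and $p\nmid e$, then $R(S)\to S$ or $R(S_+)\to S_+$ is monomial.
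\end{enumerate}
\end{Proposition}

\begin{proof}
Suppose that $R(S)\to S$ is not monomial. By Lemma \ref{max}, $R(S)$ has parameters $u,v$ with $u\sim(z^{m_1}w^{m_2})^a$, $e\mid a$ and $m_1+m_2=m$. Since $(u,v)S$ is not principal, $v$ is not a unit times a monomial in $z,w$, so its Newton polygon has a compact edge. For the corresponding $E$, the initial form of $v$ is a monomial times $P(T)$, where $P$ is a nonconstant polynomial and $P(0)\neq0$. Then $\phi$ is a constant times $T^sP(T)^D$, where $s\in\ZZ$ and $D=E(u)/g$. Lemma \ref{degree} gives
$$
a(m_1k_1+m_2k_2)\deg P\le g\deg\phi\le e\delta.
$$
This proves 1).

In case 2) the inequalities force $a=e$, $k_1=k_2=1$, $P=T-c$ up to a scalar, and $\deg\phi=D=ep/g$. The ring $S_+$ has parameters $w$ and $T-\alpha$ with $\alpha\ne0$. Put $N=E(v)$. In $S_+$ we have $u\sim w^{ep}$, and $v/w^N$ is congruent modulo $w$ to a constant times $T^i(T-c)$ for some $i$. If $\alpha=c$, this is a monomial form.

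If $\alpha\ne c$, then $v\sim w^N$. The transform (\ref{std}) of $R(S)$ then has parameters $u_+\sim w^g$ and $v_+\equiv\phi(T)-\phi(\alpha)\pmod w$. It remains to see that $\phi'(\alpha)\ne0$. We have $e\mid g$, because $g\omega(w)\in\nu K$. So $D$ is $1$ or $p$. If $D=1$, then $\phi$ has degree one. If $D=p$, then $g=e$ and $p\nmid N$. In this case $s=ip-m_1N$ is prime to $p$, and $\phi'/\phi=s/T$ does not vanish at $\alpha$.
\end{proof}

\subsection{Value groups which are not $p$-divisible}

\begin{Proposition}\label{tame}
If $\omega L$ is not $p$-divisible, then local monomialization holds along $\omega$.
\end{Proposition}

\begin{proof}
By Proposition \ref{large} we may assume that $\delta>1$. Replace $A\to B$ with $R(S)\to S$ for a far free ring $S$. Then all multiplicities in both sequences are prime to $p$, and there are parameters $u,v$ and $x,y$ with $u=\gamma x^a$ and $\gamma\equiv1\pmod{m_B}$. Normalize $\omega(x)=1$.

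\emph{Step 1: Puiseux series.} We can extract $m$-th roots of units in (\ref{std}) after completing. Iterating gives a series $\eta=\sum_{j\ge1}\alpha_jx^{t_j}$ with $\alpha_j\in k^*$, whose exponents are positive and increasing, with unbounded denominators prime to $p$. It has the following property. If $M$ is the least common denominator of $t_1,\ldots,t_j$ and $\eta^{(j)}$ is the $j$-th partial sum, then
\begin{equation}\label{rings}
k[[x^{1/M},(y-\eta^{(j)})/x^{t_j}]]
\end{equation}
is the completion of a free ring of the sequence, and $\omega(F)=\ord_xF(\eta)$ on this ring. Here $F(\eta)$ is the generalized power series obtained by setting $y=\eta$. Similarly $\nu$ gives a series $\sum\beta_ju^{s_j}$ for $v$, where we choose the roots of $u$ as $u^s=x^{as}\gamma^s$. Let $t_\infty=\lim t_j$ and $\Lambda=\lim as_j$.

If $\Lambda=\infty$, then the completion of $K$ is the completion of a tame algebraic extension of $k((u))$. Such an extension is henselian and defectless, so Krasner's lemma gives $\delta=1$. Thus $\Lambda<\infty$.

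Put $\epsilon_0=\min(1,t_1)$. Choose $j_0$ with $as_{j_0}>\Lambda-\epsilon_0/2$, and let $W=v-\sum_{j\le j_0}\beta_ju^{s_j}$. This is a power series in $y$ and a root of $x$. For $j>j_0$ we have $\omega(u^{s_j}-x^{as_j})>\Lambda+\epsilon_0/2$. Therefore
\begin{equation}\label{W}
W(\eta)\equiv\sum_{j>j_0}\beta_jx^{as_j}\pmod{x^\Lambda}.
\end{equation}
So $\Lambda$ is the least accumulation point of the exponents of $W(\eta)$. In particular $t_\infty<\infty$, and $W$ involves $y$.

\emph{Step 2: Additivity.} Let $W^{[i]}$ be the $i$-th Hasse derivative of $W$ with respect to $y$, and let $\kappa_i=\omega(W^{[i]})$. Let $\Lambda'=\min_{i\ge1}(\kappa_i+it_\infty)$, let $I$ be the finite set where the minimum is attained, and let $d=\max I$.

Any finitely many of the nonzero $W^{[i]}$ satisfy $W^{[i]}\sim x^{\kappa_i}$ in a ring (\ref{rings}). For these $i$, and for $\eta'$ with $\ord(\eta-\eta')\ge t_{j+1}$, we get $W^{[i]}(\eta')=b_ix^{\kappa_i}(1+O(x^{\epsilon'}))$, where $b_i\in k^*$ and $\epsilon'>0$ do not depend on $\eta'$. Put $P(Z)=\sum_{i\in I}b_ix^{\kappa_i}Z^i$. By Taylor's formula there is an $\epsilon$ with $0<\epsilon<\epsilon_0/2$ such that
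\begin{equation}\label{Taylor}
W(\eta'+Z)=W(\eta')+P(Z)+(\text{terms of weight}>\Lambda'+\epsilon)
\end{equation}
whenever $\ord(\eta-\eta')$ and the weight $\tau$ of $Z$ are close enough to $t_\infty$. The weight of $x$ is $1$.

The polynomial $P$ is additive. For suppose that $i\in I$ is not a power of $p$, and let $i'$ be the largest power of $p$ dividing $i$. The coefficient of $Z^{i-i'}$ in $W^{[i']}(\eta^{(j)}+Z)$ is $\binom i{i'}W^{[i]}(\eta^{(j)})$, and $\binom i{i'}\ne0$ in $k$. For large $j$, $x^{\kappa_{i'}}$ divides $W^{[i']}$ in (\ref{rings}), so $\kappa_i+(i-i')t_j\ge\kappa_{i'}$. Thus $\kappa_i+it_\infty>\kappa_{i'}+i't_\infty$, a contradiction.

\emph{Step 3: Separating exponents.} Call the integers $M$ in (\ref{rings}) \emph{levels}. We only consider large levels. Let $G_M=\frac1M\ZZ$, and let $\eta_M$ be the sum of the finitely many terms of $\eta$ with exponent in $G_M$. Let $t=\ord(\eta-\eta_M)$, and let $t^-$ be the corresponding number for the previous level. By (\ref{Taylor}),
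$$
W(\eta)\equiv W(\eta_M)+P(\eta-\eta_M)\pmod{x^{\Lambda'+\epsilon}}.
$$
The exponents of $W(\eta_M)$ are in $G_M$. By additivity, the exponents of $P(\eta-\eta_M)$ are outside $G_M$ and less than $\Lambda'$. The least of them is $\kappa_d+dt$, which tends to $\Lambda'$ as $M$ grows.

Comparing with (\ref{W}), we find that $\Lambda'=\Lambda$, that $\kappa_d+dt$ is the least $as_j$ outside $G_M$, and that
\begin{equation}\label{WM}
W(\eta_M)\equiv\sum_{j\in J}\beta_jx^{as_j}\pmod{x^\Lambda},\qquad J=\{j>j_0\mid as_j\in G_M\}.
\end{equation}

Suppose that $t_\infty$ is irrational. Then $I=\{d\}$ and $\Lambda$ is irrational. Fix a large level $M_1$, and apply (\ref{Taylor}) with $\eta'=\eta_{M_1}$ and $Z=\eta_M-\eta_{M_1}$. It shows that every exponent of $W(\eta_M)$ in $[\Lambda,\Lambda+\epsilon)$ is an exponent of the fixed series $W(\eta_{M_1})$. After decreasing $\epsilon$ there are none. So in this case (\ref{WM}) holds modulo $x^{\Lambda+\epsilon}$ for all large $M$.

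\emph{Step 4: The ring of $K$.} Let $H_M\subset G_M$ be the group generated by $a$ and those $as_j$ which are less than $\kappa_d+dt$. The union of these groups is $\nu K$. If $M'$ is the next level, then $\kappa_d+dt$ lies in $H_{M'}$, and it generates $G_{M'}/G_M$ because $d$ is a power of $p$. So the maps of finite groups $G_M/H_M\to G_{M'}/H_{M'}$ are surjective, and hence are bijective for large $M$. It follows that $H_M=\nu K\cap G_M$, and that $H_{M'}$ is generated by $H_M$ and $\kappa_d+dt$.

Put $s^-=(\kappa_d+dt^-)/a$, and let $\overline M$ be the least common denominator of the $s_j$ with $s_j\le s^-$. We have shown that $H_M=(a/\overline M)\ZZ$, and that $\overline Ms_j\in\ZZ$ for all $j\in J$. So
$$
u'=u^{1/\overline M},\qquad v'=u^{-s^-}\Big(W-\sum_{j\in J}\beta_ju^{s_j}\Big)
$$
are regular parameters in the completion of a ring $R'$ of the sequence of $A$.

\emph{Step 5: The ring of $L$.} The elements $\xi=x^{1/M}$ and $\zeta=(y-\eta_M)/x^{t^-}$ are parameters in the completion of a free ring, and $\omega(\zeta)/\omega(\xi)=M(t-t^-)=q/m$ with $m>1$. Let $S'$ be the next terminal satellite, with interval $[q_1/m_1,q_2/m_2]$ and exceptional parameters $z,w$. Put $\tau_i=t^-+q_i/(m_iM)$. Then $\tau_1<t<\tau_2$, and both $\tau_i$ tend to $t_\infty$ as $M$ grows.

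If $t_\infty$ is rational, then $\tau_2\le t_\infty$ for infinitely many levels. To see this, let $h_0$ be the denominator of $t_\infty$, and consider the positive integer $h=h_0M(t_\infty-t^-)$. At the next level it becomes $mh-qh_0$. If $\tau_2>t_\infty$, then $h_0>hm_2/q_2$, so
$$
mh-qh_0<h(mq_2-qm_2)/q_2=h/q_2\le h.
$$
This cannot happen at all large levels.

Take a large level $M$, with $\tau_2\le t_\infty$ if $t_\infty$ is rational, and with $\kappa_d+d\tau_2<\Lambda+\epsilon$ otherwise. Expand $u^{s^-}v'$ in $\xi$ and $Z=y-\eta_M$. By (\ref{Taylor}), (\ref{WM}) and the end of Step 3, the monomial $x^{\kappa_d}Z^d$ occurs, and it has least weight both for $\tau=\tau_1$ and for $\tau=\tau_2$. These two weights are proportional to $\ord_z$ and $\ord_w$. Hence
$$
u'\sim\xi^{aM/\overline M},\qquad v'\sim\zeta^d\qquad\text{in }\hat S'.
$$
So $\hat R'\to\hat S'$ is monomial in $z,w$, and $R'\subset S'$ by faithful flatness.

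Finally, choose parameters $u'',v''$ in $R'$ with $u''\sim u'$. By Weierstrass preparation $v'\sim v''-\psi(u'')$ for a power series $\psi$. Since $zw$ divides $u''$, we may replace $\psi$ with a long truncation without changing the monomial form. Thus $R'\to S'$ is monomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Pos}]
By 1) of Proposition \ref{large}, all but finitely many multiplicities are at most $\delta$. In particular $\delta>1$. By (\ref{group}), $\omega L\cong\ZZ[1/N]$, where $N$ is the product of the primes which divide infinitely many multiplicities. Proposition \ref{tame} shows that $p\mid N$, and so $p\nmid e$. If $\delta$ were $p$, then infinitely many multiplicities would equal $p$, and 2) of Proposition \ref{large} would give a local monomialization.
\end{proof}

\subsection{Characteristic two}

\begin{Proposition}\label{two}
Let $p=2$. Strong local monomialization holds in a defect Artin-Schreier extension, and local monomialization holds in a tower of two defect Artin-Schreier extensions.
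\end{Proposition}

\begin{proof}
First let $K\to L$ be a single defect extension, and let $S$ be far and free with parameters $x,y$. By Lemma \ref{max}, $R=R(S)$ is free and has parameters $u\sim x^a$ and $v=x^bf$, where $b<a$, $f\in m_S$ and $x\nmid f$. Let $d$ be the order of $f$ modulo $x$. Lemma \ref{degree}, with $E(y)=1$ and $E(x)$ large, gives $ad\le2$. We cannot have $a=d=1$, since then $\hat R=\hat S$ and $K$ would be dense in $L$. After subtracting a multiple of $u$ from $v$ when $a=1$, we have one of two types.
\begin{itemize}
\item[] Type 1: $u\sim x$ and $v\in\gamma y^2+xm_S$, with $\gamma$ a unit.
\item[] Type 2: $u\sim x^2$ and $v=x^by'$, where $b\in\{0,1\}$ and $x,y'$ are regular parameters.
\end{itemize}
Choose $S$ so that the next ring $S'$ is a satellite. It has parameters $y$ and $z=x/y$. Let $S''$ be the ring after $S'$. In $S'$ we have $v\sim y^2$ for type 1, and $v\sim x^by$ for type 2.

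Type 2 with $b=0$ is strongly monomial. For type 2 with $b=1$, the parameters $u/v\sim z$ and $v^2/u\sim y^2$ of a transform of $R$ give a strongly monomial form in $S'$. For type 1 we get such a form in $S''$. If $\omega(z)\ge\omega(y)$ we use $v\sim y^2$ and $u/v-\beta$, where $\beta$ is the residue of $u/v$. Otherwise we use $v/u\sim y/z$ and $u^2/v\sim z^2$. This proves the first assertion.

Now let $K\to K_1\to L$ be a tower, and take $S,S',S''$ as above. Let $Q$ be the last ring dominated by $S$ in a sequence of $K_1$, and let $R=R(Q)$. Let $X,Y$ be parameters in $Q$ which exhibit the type of $Q\to S$, and let $u,v$ be parameters in $R$ which exhibit the type of $R\to Q$.

Suppose that $Q\to S$ has type 2, so that we may take $X\sim x^2$ and $Y=x^by$. If $R\to Q$ has type 2, then $u\sim x^4$ and $v$ is a power of $x$ times a parameter complementary to $x$, so $R\to S$ is monomial. If $R\to Q$ has type 1, then $v\sim Y^2$ in $S'$ because $X/Y\in m_{S'}$, so $R\to S'$ is monomial.

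Suppose for the rest of the proof that $Q\to S$ has type 1. In $S'$ we have $X\sim yz$, $Y\sim y^2$ and $m_Q^2\subset y^2m_{S'}$.

Let $R\to Q$ have type 1. After subtracting a polynomial in $u$ from $v$, we have $v\in\gamma Y^2+cXY+(X^2Y,X^4)$, with $\gamma$ a unit and $c\in k$. If $c=0$, then $v\sim y^4$ and $R\to S'$ is monomial. If $c\ne0$ and $\omega(y)\ne\omega(z)$, then $v\sim y^4$ or $v\sim y^3z$ in $S''$, and $R\to S''$ is monomial. The remaining case is $c\neq0$ and $\omega(X)=\omega(Y)$. Then $v/u^2$ restricts to a polynomial in $Y/X$ with nonzero constant derivative on the exceptional curve of the quadratic transform of $Q$. This gives the excluded case $a=d=1$ for $K\to K_1$.

Let $R\to Q$ have type 2, so that $u\sim X^2$ and $v=X^bY'$. Here $Y'\equiv c'Y+cX\pmod{m_Q^2}$ with $c'\neq0$. If $b=1$, we can make $c=0$ by subtracting a multiple of $u$ from $v$. If $c=0$, then $Y'\sim y^2$ in $S'$ and $R\to S'$ is monomial.

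There remains the case $b=0$, $c\ne0$. Replace $Y$ with $v-cX$; we still have $Y\sim y^2$ in $S'$. Since $\hat Q$ has rank 2 over $\hat R$, Zariski's main theorem shows that $Q$ is the integral closure of $R$ in $K_1$. So the generator $\sigma$ of $\Gal(K_1/K)$ acts on $Q$, with $\sigma X\sim X$. We have $X\sigma X\sim u$ in $R$, and $X+\sigma X\in XQ\cap R=uR$. Therefore
$$
\overline u=Y\sigma Y=v^2+cv(X+\sigma X)+c^2X\sigma X
$$
and $v$ are regular parameters in $R$. As $\sigma Y-Y\in X^2Q$, we have $\overline u\sim y^4$ in $S'$. Also $v=Y+cX=yz'$, where $y,z'$ are regular parameters in $S'$. So $R\to S'$ is monomial.
\end{proof}

Theorem \ref{nondef}, Theorem \ref{Pos} and Proposition \ref{two} together prove the optimality statement of Theorem \ref{Main}.

\section{Examples of towers of independent defect extensions in which local monomialization fails}

\subsection{A single extension in odd characteristic}\label{single}

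\begin{Lemma}\label{strong}
Suppose that $L/K$ is Galois with group $G\neq1$, that $G$ stabilizes $S$, and that the nonexceptional primes of $S$ are unramified over $K$. If $R\to S$ is strongly monomial, then $S$ has an exceptional prime $z$ such that $|G|$ divides $\ord_z f$ for all $f\in K^*$.
\end{Lemma}

\begin{proof}
Let $u\sim z^c$, $v=w$ be a strongly monomial form. Then $\hat S$ has rank $c$ over $\hat R$, and $G$ acts faithfully on $\hat S$ and fixes $\hat R$. So $|G|$ divides $c$. The prime $z$ has ramification index $c$ over $K$, and is therefore exceptional.
\end{proof}

Let $p$ be odd. Let $L=k(x,y)$, $u=x$, $v=y^p-x^{p-1}y$ and $K=k(u,v)$, and let $A=k[u,v]_{(u,v)}$ and $B=k[x,y]_{(x,y)}$. The element $\Theta=y/x$ satisfies $\Theta^p-\Theta=v/u^p$, and $A\to B$ is unramified away from $x=0$. Starting with $(x_0,y_0)=(x,y)$, define inclusions $k[[x_i,y_i]]\subset k[[x_{i+1},y_{i+1}]]$ by
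$$
x_i=x_{i+1}^2,\qquad y_i=x_{i+1}(1+y_{i+1}).
$$
Since $p\ne2$, each is the completion of a product of two quadratic transforms. The ring in between has parameters $y_i$ and $x_i/y_i$. We obtain a valuation $\omega$ with $\omega(x)=1$ and $\omega L=\ZZ[1/2]$.

The automorphisms $x_i\mapsto x_i$, $y_i\mapsto y_i+x_i$ are compatible, and they extend a generator of $\Gal(L/K)$. So $\omega$ is the only extension of $\nu$. The finite group $\omega L/\nu K$ is a quotient of the divisible group $\ZZ[1/2]/\ZZ$, so $e=1$ and $L/K$ has defect.

By Hensel's lemma, the $2^j$-th root $x_j$ of $u$ lies in the completion of $K$. We have
$$
\Theta-\sum_{j=1}^i\frac1{x_j}=\frac{y_i}{x_i},\qquad\omega\Big(\frac{y_i}{x_i}\Big)=-\frac1{2^{i+1}},
$$
so the extension is independent. The order of $u$ along any exceptional prime in the sequence of $B$ is a power of 2. By Lemma \ref{strong}, $A\to B$ has no strong local monomialization. This proves the case $n=1$ of Theorem \ref{Main}.

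\subsection{Quotients of the plane by translations}
Let $L=k(X,Y)$, let $G$ be a finite group of translations of the plane, and let $K=L^G$. A \emph{stage} consists of coordinates $X,Y$ on which $G$ acts by translations, powers $\mu,a,d>1$ of $p$ with $a\mid\mu d$, and additive polynomials $U,V$ with $k[X,Y]^G=k[U,V]$, of the form
\begin{align*}
U&=X^a+(\text{lower powers of }X)+(\text{powers of $Y$ of degree}\le a/\mu),\\
V&=Y^d+(\text{lower powers of }Y)+bX,\qquad b\ne0.
\end{align*}
Put
$$
x=1/X,\quad y=Y/X^\mu,\quad u=1/U,\quad v=V/U^{\mu d/a},\quad j=\mu d-1,
$$
and let $S=k[x,y]_{(x,y)}$ and $R=k[u,v]_{(u,v)}$. In $S$ we have
\begin{equation}\label{form}
u\sim x^a,\qquad v\sim y^d+\sum_{0<i<d}b_ix^{\mu(d-i)}y^i+bx^j.
\end{equation}
The ring $S$ is stable under $G$. It is quasi-finite, hence faithfully flat, over $R$, so $R=S\cap K$. Since $G$ acts freely on the plane, $R\to S$ is unramified away from $x=0$.

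A \emph{move} is given by a power $m$ of $p$ with $1<m\le d$ and elements $\beta\in k^*$, $\kappa\in k$. Define $Z$ by
\begin{equation}\label{move}
X=\beta(Y^m+\kappa Y+Z),
\end{equation}
and replace $(X,Y,\mu)$ with $(Y,Z,m)$. Then $G$ acts on $Y,Z$ by translations. The new parameters $x_+=1/Y$ and $y_+=Z/Y^m$ satisfy
$$
x_+=\frac{x^\mu}{y},\qquad\frac{x^{\mu m-1}}{y^m}=\beta(1+\kappa x_+^{m-1}+y_+).
$$
So the new ring $S_+$ is the transform (\ref{std}) of $S$ with $q/m=\mu-1/m$. The rings from $S$ up to, but not including, $S_+$ are
\begin{equation}\label{between}
S[i,\infty]\quad(0\le i<\mu),\qquad S[\mu-1/i,\mu]\quad(1\le i<m).
\end{equation}
For each of these rings $S[l,r]$ we have $l<j/d<r$.

Suppose that we have an infinite chain of stages, each obtained from the previous one by a move. Let $A\to B$ be the extension $R\to S$ of the first stage. The chain defines a valuation $\omega$ with $\omega L=\ZZ[1/p]$. The rings $R=S\cap K$ of all the stages belong to the sequence of $A$.

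\begin{Lemma}\label{indep}
Every extension $K_1\to K_2$ of degree $p$ between intermediate fields of $K\to L$ is an independent defect Artin-Schreier extension.
\end{Lemma}

\begin{proof}
The valuation $\omega$ is $G$-invariant, so it is the only extension of $\nu$. The index $e$ is a power of $p$, so it is $1$ because $\omega L$ is $p$-divisible. Thus $K_1\to K_2$ has defect.

Let $H=\Gal(L/K_2)$ and $\sigma\in\Gal(L/K_1)\setminus H$. At any stage, choose $\lambda\in k$ so that no nontrivial element of $G$ fixes $f=X+\lambda Y$. The product $F=\prod_{\tau\in H}\tau f\in K_2$ is an additive polynomial in $f$, and $\sigma F-F\in k^*$. So $\Theta=F/(\sigma F-F)$ is an Artin-Schreier generator of $K_2/K_1$, and $\omega(\Theta)\ge|H|\omega(X)$. Since $\omega(X)$ tends to $0$ along the chain, the criterion of Subsection \ref{AS} applies.
\end{proof}

\begin{Proposition}\label{notmon}
Consider a stage and its move, with $a\ge3$ or $(\mu,a,d,m)=(2,2,4,2)$. If $S'=S[l,r]$ is one of the rings (\ref{between}), then $R(S')\to S'$ is not monomial.
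\end{Proposition}

\begin{proof}
Put
$$
n=\lfloor dl/a\rfloor,\qquad v'=v/u^n,\qquad\rho_0=(dl-an)/a,\qquad\rho=(j-an)/a.
$$
Then $0\le\rho_0<1$ and $\rho_0<\rho$. The integer $j-an$ is congruent to $-1$ modulo $a$, so it is at least 2 if $a\ge3$. In the other case $j=7$, $l\le1$ and $n\le2$, so it is at least 3. Hence
\begin{equation}\label{rho}
\text{neither $\rho$ nor $1/\rho$ is an integer.}
\end{equation}

For $\tau\in(l,r)$, give $x$ weight 1 and $y$ weight $\tau$. A Laurent monomial in $x,y$ belongs to $m_{S'}$ if and only if its weight is positive for all such $\tau$. An element of $S'$ whose prime factors are all exceptional has the same monomial as its initial form for all such $\tau$. By (\ref{form}), the weight of $v'$ is $\min(d\tau,j)-an>0$. Up to a scalar, its initial form is $x^{-an}y^d$ for $\tau<j/d$ and $x^{-an}(y^d+bx^j)$ for $\tau=j/d$.

It follows that $v'\in m_{S'}$ and that $v'$ has a nonexceptional prime factor, so $v'\nmid u$. Also $u\nmid v'$, since $\rho_0<1$. Thus $R'=R(S')$ is the ring $k[u,v']_{(u,v')}$.

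Let $f$ be a regular parameter of $R'$ which is not a unit multiple of $u$ in $R'$. Then $f=\gamma v'^h+\gamma'u^i$, where $\gamma,\gamma'$ are units and $\min(h,i)=1$. We allow $i=\infty$, meaning that the second term is absent. If $h\rho_0\ge i$, then $i=1$ and $v'^h/u\in m_{S'}$, so $f\sim u$ in $S'$.

If $h\rho_0<i$, then for $\tau$ near $l$ the initial form of $f$ is, up to a scalar, $(x^{-an}y^d)^h$. By (\ref{rho}) we have $h\rho\ne i$. So at $\tau=j/d$ the initial form is, up to a scalar, either $x^{ai}$ or $x^{-anh}(y^d+bx^j)^h$. In both cases it has changed. We conclude that every regular parameter $f$ of $R'$ is of one of two kinds:
\begin{enumerate}
\item[a)] $f\sim u$ in $S'$;
\item[b)] $f=\gamma v'^h+\gamma'u^i$ with $h\rho_0<i$, and $f$ has a nonexceptional prime factor in $S'$.
\end{enumerate}

Suppose that parameters $\overline u,\overline v$ of $R'$ and $\overline z,\overline w$ of $S'$ give a monomial form. The elements $\overline u,\overline v$ are not both of kind a), so we may assume that $\overline w$ is nonexceptional and divides $\overline v$. A nonexceptional prime cannot divide both $\overline u$ and $\overline v$, since it does not divide $u$. It divides each of them at most once, since it is unramified. Therefore
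$$
\overline u\sim\overline z^{\,c},\qquad\overline v\sim\overline z^{\,c'}\overline w.
$$
If $\overline z$ were nonexceptional, we would have $c=1$ and $c'=0$. Then $u$ would be a regular parameter in $S'$, which is impossible as $u\sim x^a$.

So $\overline z$ is exceptional and $\overline u$ is of kind a). Hence $\overline z$ is the only exceptional prime of $S'$. That is, $r=\infty$, $\overline z\sim x$, and $S'$ has parameters $x$ and $y'=y/x^l$. Since $\overline v$ is of kind b), the element $\overline v/x^{h(dl-an)}$ is congruent modulo $x$ to a unit times $y'^{dh}$. But this element is a unit times $\overline w$, which has order one modulo $x$. This contradicts $d>1$.
\end{proof}

\subsection{Construction of the chains}
Let $a,d>1$ be powers of $p$ with $ad=p^n$. Put $U=X^a-Y$ and $V=Y^d-X$. Then $X^{p^n}-X=U^d+V$. So $k[U,V]$ is the ring of invariants of the group $G\cong(\ZZ/p\ZZ)^n$ of translations by $(\chi,\chi^a)$, $\chi\in\mathbb F_{p^n}$. Taking $\mu=a$, we have a stage. We continue it in two ways.

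\emph{The first chain.} Suppose that a stage has
$$
\mu=a,\qquad U=X^a+cY,\qquad V=Y^d+bX,\qquad bc\ne0.
$$
Make a move with $m=d$, $\kappa=0$ and $1+b\beta\ne0$. By (\ref{move}),
$$
U_+:=\frac V{1+b\beta}=Y^d+\frac{b\beta}{1+b\beta}Z,\qquad U-\beta^aU_+^a=\Big(\frac\beta{1+b\beta}\Big)^aZ^a+cY.
$$
After scaling the second polynomial, this is a stage of the same shape with $a$ and $d$ interchanged. So we can continue indefinitely.

\emph{The second chain.} Let $p=2$ and $n=3$. We keep $\mu=m=2$ and alternate between the shapes
\begin{align*}
\text{(I)}\quad&U=X^2+c_1X+c_2Y,&&V=Y^4+b_2Y^2+b_1Y+bX,\\
\text{(II)}\quad&U=X^4+c_1X^2+c_2X+c_3Y,&&V=Y^2+b_1Y+bX,
\end{align*}
with $b\ne0$. The initial stage with $(a,d)=(2,4)$ has shape (I).

Starting from (I), put $\lambda=b\beta+c_1\beta^{-1}$, $U_+=V$ and $V_+=\beta^{-2}U+V$. Then
\begin{align*}
U_+&=Y^4+(b_2+b\beta)Y^2+(b_1+b\beta\kappa)Y+b\beta Z,\\
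V_+&=Z^2+\lambda Z+(\kappa^2+\lambda+b_2)Y^2+(\lambda\kappa+b_1+c_2\beta^{-2})Y.
\end{align*}
Take $\kappa^2=\lambda+b_2$. The square of the coefficient of $Y$ in $V_+$ is then a Laurent polynomial in $\beta$ with leading term $b^3\beta^3$. So for general $\beta$ we obtain shape (II).

Starting from (II), take $\kappa=0$ and $\beta$ general. Put
$$
U_+=\frac V{1+b\beta}=Y^2+c_1'Y+c_2'Z,\qquad c_2'=\frac{b\beta}{1+b\beta}\ne1.
$$
Subtract a combination of $U_+^4$, $U_+^2$ and $U_+$ from $U$ to remove the terms in $Y^8$, $Y^4$ and $Y^2$. The coefficient of $Z^4$ in the result is $\beta^4(1+c_2')^4\neq0$. After scaling we obtain $V_+=Z^4+b_2'Z^2+b_1'Z+b'Y$. For general $\beta$,
$$
\sigma Z-Z=\beta^{-1}(\sigma X-X)+(\sigma Y-Y)^2\ne0\quad\text{for all }1\ne\sigma\in G.
$$
So $Z$ has eight conjugates over $K$. As $V_+\in K$, this forces $b'\ne0$, and we have shape (I).

\begin{proof}[Proof of Theorem \ref{Main}]
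The optimality statement and the case $n=1$ have been proved. Let $n\ge2$. Property 1) holds for both chains by Lemma \ref{indep}.

If $p$ is odd, use the first chain with $(a,d)=(p,p^{n-1})$. If $p=2$ and $n\ge4$, use it with $(a,d)=(4,2^{n-2})$. If $p=2$ and $n=3$, use the second chain. In each case Proposition \ref{notmon} applies at every stage. Every ring $S'$ of the sequence of $B$ is one of the rings (\ref{between}) of some stage, so $R(S')\to S'$ is never monomial. By 1) of Lemma \ref{max}, $A\to B$ has no local monomialization. This proves 3), and hence 2), for $n\ge n_1$.

Finally, let $p=n=2$, and use the first chain with $a=d=2$. The rings (\ref{between}) are $S[0,\infty]$, $S[1,\infty]$ and $S[1,2]$. Along each of their exceptional primes $x$ has order 1, so the element $u\in K$ has order 2. Since $|G|=4$, Lemma \ref{strong} shows that $A\to B$ has no strong local monomialization.
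\end{proof}

\end{document}
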